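\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textit{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathrm B}\newcommand{\dB}{\dot{\mathrm B}}
\newcommand{\Hs}{\mathrm H}\newcommand{\W}{\mathrm W}
\newcommand{\X}{\mathrm X}\newcommand{\dX}{\dot{\mathrm X}}
\newcommand{\Le}{\mathrm L}\newcommand{\C}{\mathrm C}
\newcommand{\Sh}{\mathcal S'_h}\newcommand{\Pol}{\mathcal P}
\newcommand{\HH}{\mathcal H}\newcommand{\PP}{\mathbf P}
\newcommand{\dd}{\mathrm d}\newcommand{\loc}{\mathrm{loc}}
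\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\supp}{supp}

\title{Traces on special Lipschitz domains at every regularity\\ and their linear right inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We describe the traces of homogeneous Sobolev and Besov spaces on a special Lipschitz domain for all $s>1/p$, and we find the indices for which the trace operator has a bounded linear right inverse on every such domain. For the spaces $\dB^s_{p,q}$ realized in $\Sh$, with $p<\infty$, this happens exactly when $s<1+1/p$, or when $q=p$ and $s\le n/p$. For $\dot\Hs^{s,p}$, it happens exactly when $s<1+1/p$ or $s\le n/p$. The restriction $s\le n/p$ disappears for inhomogeneous spaces, and for realizations that allow enough polynomial growth. The main tool is a theorem on vector-valued functions on weighted trees. It also gives linear extension operators for $\dB^s_{p,p}$ from arbitrary subsets of $\R^n$.
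\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$, let $\phi:\R^{n-1}\to\R$ be Lipschitz, and put
\[
\Omega=\{(x',x_n)\mid x_n>\phi(x')\},\qquad \Gamma=\partial\Omega .
\]
This paper deals with two questions. Which functions on $\Gamma$ are boundary values of Sobolev or Besov functions on $\Omega$? Can they be lifted to $\Omega$ by a bounded \emph{linear} operator?

\subsection{Trace theorems and the threshold $s=1+1/p$}

Gaudin \cite{G} constructed homogeneous spaces on $\Omega$ from the class $\Sh$ of Bahouri, Chemin and Danchin \cite{BCD}. His trace theorem \cite[Theorem 4.18]{G} states that, for $p<\infty$ and $1/p<s<1+1/p$, the operators
\begin{equation}\label{eq:G}
\Tr:\dot\Hs^{s,p}(\Omega)\to\dB^{s-1/p}_{p,p}(\Gamma)\quad(p>1),\qquad \Tr:\dB^s_{p,q}(\Omega)\to\dB^{s-1/p}_{p,q}(\Gamma)
\end{equation}
are bounded. A right inverse for this whole range is left open in \cite[Remark 4.21]{G}, where it is suggested to adapt the operator of Jonsson and Wallin \cite{JW}.

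From $s=1+1/p$ on, the problem is of another kind. If $f=\Tr u$, then formally
\[
\nabla'[f(\cdot,\phi)]=\Tr\nabla'u+(\Tr\partial_nu)\,\nabla'\phi .
\]
Where $\phi$ is very rough, $f$ determines $\Tr\partial_nu$. Where $\phi$ is affine, $\Tr\partial_nu$ is free. A right inverse has to choose this derivative in all intermediate situations, and for large $s$ it has to choose many higher derivatives too. The classical theory avoids the choice. It either prescribes the whole jet of $u$ \cite{JW,MMS}, or assumes Markov's inequality on the boundary \cite{JW}, which already fails for a hyperplane. The recent results of Chikalov \cite{Ch} on thick sets concern $s<1$.

When $f$ alone is given, we face a Whitney extension problem. Apart from the Hilbert case, linear solutions are known for H\"older spaces (Fefferman \cite{F}), for $\dot\W^{m,p}$ with $p>n$ (Fefferman, Israel and Luli \cite{FIL}), and for $\dot\W^{2,p}(\R^2)$ with $1<p<2$ (Yang, Yuan and Zhao \cite{YYZ}). In the last case a single coefficient has to be chosen. The joint choice of several coefficients is pointed out in \cite[Remark 1.7]{YYZ} as the obstacle in higher order or dimension.

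\subsection{Main results}

Let $p,q\in[1,\infty]$ and $s>0$. The letter $\X$ stands for one of the spaces
\[
\B^s_{p,q},\qquad \Hs^{s,p}\ \ (1<p<\infty),\qquad \W^{s,1}\ \ (s\in\mathbb N,\ p=1).
\]
\emph{In the last two cases we set $q:=p$.} We write $\|\cdot\|_{\dX}$ for the usual homogeneous seminorm, which vanishes on polynomials. For an integer $M\ge0$, let
\[
\dX_{(M)}(\R^n)=\{u\in\mathcal S'\mid \nabla^Mu\in\Sh,\ \|u\|_{\dX}<\infty\}.
\]
Thus $\dX:=\dX_{(0)}$ is the space of \cite{G}. Spaces on $\Omega$ are defined by restriction. By a \emph{linear right inverse} on such a space we mean a linear map $E$, defined on the range of $\Tr$, with $\Tr Ef=f$ and $\|E\Tr u\|\lesssim\|u\|$.

\textbf{Our first main result} is a trace theorem without an upper bound on $s$. The boundary spaces $\dot{\mathrm T}$ are introduced in Definition \ref{def:T}.

\begin{theorem}\label{thm:pos}
Let $\Omega$ be a special Lipschitz domain and $s>1/p$.
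\begin{enumerate}
\item If $M>s$, then $\Tr$ maps $\dX_{(M)}(\Omega)$ onto $\dot{\mathrm T}^{s-1/p}_{p,q}(\Gamma)$, and the quotient seminorm is equivalent to the seminorm of this space. If $p<\infty$, the same holds for $\dX(\Omega)$ when only decaying fields are admitted in Definition \ref{def:T}.
\item If $q=p$, there is a linear right inverse on $\dX_{(M)}(\Omega)$ for every $M>s-n/p$, and on the inhomogeneous space $\X(\Omega)$. There is one on $\dX(\Omega)$ if moreover $s\le n/p$.
\item There is a linear operator $E$, independent of $s,p,q$, which for $s<1+1/p$ maps $\dB^{s-1/p}_{p,q}(\Gamma)$ boundedly into $\dX(\Omega)$ and satisfies $\Tr Ef=f$. In particular, the maps \eqref{eq:G} are onto.
\end{enumerate}
\end{theorem}

Parts \textit{(i)} and \textit{(iii)} are homogeneous versions of the constructions in \cite{JW}; see also \cite{S} for fields of polynomials. The substance lies in part \textit{(ii)} for $s\ge1+1/p$. \textbf{Our second main result} shows that its conditions are necessary.

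\begin{theorem}\label{thm:neg}
There is a special Lipschitz domain $\Omega$, with $\phi\in\C^\infty$, such that for all $s\ge1+1/p$ the trace operator has no linear right inverse
\begin{enumerate}
\item on $\B^s_{p,q}(\Omega)$, nor on any $\dB^s_{p,q,(M)}(\Omega)$, $M\ge0$, if $q\ne p$;
\item on $\dX(\Omega)$, if $q=p<\infty$ and $s>n/p$.
\end{enumerate}
\end{theorem}

Together with \eqref{eq:G}, these theorems give a complete answer in the spaces of \cite{G}.

\begin{corollary}\label{cor}
Let $p<\infty$ and $s>1/p$. The trace operator has a linear right inverse on $\dX(\Omega)$ for every special Lipschitz domain $\Omega$ if and only if
\[
\Big[\,s<1+\frac1p\,\Big]\quad\text{or}\quad\Big[\,q=p\ \text{ and }\ s\le\frac np\,\Big].
\]
\end{corollary}

For inhomogeneous spaces and $p\in[1,\infty]$, the condition becomes ``$s<1+1/p$ or $q=p$''; the case $s<1+1/p$ is in \cite{JW}.

Theorem \ref{thm:pos}\,\textit{(ii)} rests on a statement in which no geometry appears. For $M>s$, call a subspace $I$ of $\dB^s_{p,p,(M)}(\R^n)$ a \emph{closed ideal} if
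\begin{itemize}
\item an element $u$ lies in $I$ if and only if $\eta u\in I$ for all $\eta\in\C_c^\infty$;
\item $I$ contains the $\Le^p_\loc$-limits of its sequences with bounded seminorms.
\end{itemize}

\begin{theorem}\label{thm:ideal}
Let $0<s<M$ and $1\le p\le\infty$. Every closed ideal of $\dB^s_{p,p,(M)}(\R^n)$ is the range of a linear projection, whose norm is bounded in terms of $n,s,p,M$. In particular, if $s>n/p$, restriction to an arbitrary subset of $\R^n$ has a linear right inverse.
\end{theorem}

For $p=\infty$ and $s\notin\mathbb N$, the last assertion is the homogeneous form of a theorem of \cite{F}. Integer values of $s$ give the Zygmund classes of all orders.

\subsection{Strategy}

Section \ref{sec:tree} solves a minimization problem on trees, linearly and up to a constant, for unknowns with values in a finite-dimensional space. The scalar case with $1<p<\infty$ is essentially \cite[Theorem 2.1]{YYZ}, which followed work of Fefferman and Klartag \cite{FK} and of Carruth and Israel \cite{CI}. Our proof is an induction on the dimension, loosely modelled on Fefferman's induction on labels \cite{F,FIL}.

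Section \ref{sec:ideal} deduces Theorem \ref{thm:ideal}. The idea of unfolding the refinement relation of B-splines into a weighted tree is taken from \cite[Section 3]{YYZ}. Section \ref{sec:trace} proves Theorem \ref{thm:pos}, and Section \ref{sec:neg} proves Theorem \ref{thm:neg}.

\subsection{Notations and review of standard facts}

Functions are real-valued; the complex case follows by linearity. $\Pol_M$ is the space of polynomials of degree less than $M$, $\mathrm D_h^M$ is the $M$-th difference with step $h$, and $\mathcal M$ is the Hardy--Littlewood maximal operator. The Littlewood--Paley operators $\dot\Delta_j,\dot S_j$ are those of \cite{BCD,G}. Recall that $u\in\Sh$ means $\|\Theta(\lambda D)u\|_\infty\to0$ as $\lambda\to\infty$, for all $\Theta\in\C_c^\infty$. If $p<\infty$, then $\dX\subset\Le^p+\C_0\subset\Sh$ \cite[Lemma 2.4]{G}.

We use the following standard facts; see \cite[Chapter 2]{BCD} and \cite[Chapter 6]{BL}. In (F1) and (F2), $0<s<M$.
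\begin{enumerate}[label=(F\arabic*)]
\item $\dB^s_{p,q,(M)}$ consists of the $u\in\Le^p_\loc$ for which $(2^{js}\sup_{|h|\le2^{-j}}\|\mathrm D^M_hu\|_p)_{j\in\Z}$ is in $\ell^q$, with equivalent seminorms. Moreover, the functions
\[
G_j(u)=2^{js}\big(|u-\dot S_ju|+2^{-jM}|\nabla^M\dot S_ju|\big)
\]
satisfy $\|(\|G_j(u)\|_p)_j\|_{\ell^q}\lesssim\|u\|_{\dB^s_{p,q}}$.
\item Suppose $\|w_j\|_p+2^{-jM}\|\nabla^Mw_j\|_p\le2^{-js}c_j$ with $c\in\ell^q$, and $\nabla^Mu=\sum_j\nabla^Mw_j$ in $\mathcal D'$. Then $u\in\dB^s_{p,q,(M)}$, with seminorm $\lesssim\|c\|_{\ell^q}$. If $u=\sum_{j\ge0}w_j$, the same bound holds for the inhomogeneous norm.
\item For a ball $B$, $\eta\in\C_c^\infty$ and $u\in\dX_{(M)}$, one has $\|\eta u\|_\X\lesssim\|u\|_{\dX}+\|u\|_{\Le^1(B)}$. Sets on which the right side is bounded are relatively compact in $\B^{s'}_{p,p,\loc}$ for $s'<s$.
\item Let $M'>M>s-n/p$. Then $\dX_{(M')}=\dX_{(M)}\oplus\operatorname{span}\{x^\beta\mid M\le|\beta|<M'\}$, and $\inf_{P\in\Pol_M}\|u-P\|_{\Le^1(B)}\lesssim\|u\|_{\dX}$ on $\dX_{(M)}$. Both follow from Bernstein's inequality, in the form $\sum_{j<0}\|\nabla^M\dot\Delta_ju\|_\infty\lesssim\|u\|_{\dX}$.
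\end{enumerate}
Finally, $\Tr$ is the classical trace. It is local, depends only on $u_{|\Omega}$, and is continuous from $\B^{s'}_{p,p,\loc}$ to $\Le^p_\loc(\Gamma)$ for $s'>1/p$.

\section{Linear almost minimizers on trees}\label{sec:tree}

\subsection{Statement and first lemmas}

Let $T$ be a finite tree with root $o$, and $T'=T\setminus\{o\}$. The parent of $v$ is $v^-$, and $v\le u$ means that $v$ lies on the path from $o$ to $u$. We write $\dd x_v=x_v-x_{v^-}$. Let $V$ be a real vector space of dimension $D$ with Euclidean norms $|\cdot|_v$, $v\in T$. They induce norms on the exterior powers $\Lambda^kV$.

\begin{definition}
The norms are \emph{$K$-dominated} if $V$ has a basis $e_1,\dots,e_D$ such that, with $\omega_k=e_1\wedge\dots\wedge e_k$,
\[
\frac{|\omega|_u}{|\omega_k|_u}\le K\,\frac{|\omega|_v}{|\omega_k|_v}\qquad\text{for all }v\le u,\ 1\le k\le D,\ \omega\in\Lambda^kV .
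\]
\end{definition}

Let $L_v:V\to Y_v$, $v\in T'$, be linear maps into normed spaces. For $x:T\to V$, $f\in\prod_vY_v$ and $U\subset T'$, set
\[
c_v(x,f)=|\dd x_v|_v+\|L_vx_v-f_v\|,\qquad J_U(x,f)=\|c(x,f)\|_{\ell^p(U)},\qquad J=J_{T'} .
\]

\begin{theorem}\label{thm:tree}
Let $1\le p\le\infty$, and let the norms be $K$-dominated. There is a linear map $f\mapsto x(f)$, with $x(f)_o=0$, such that
\[
J(x(f),f)\le C(D,K,p)\,J(x,f)\qquad\text{for all $f$ and all $x$ with }x_o=0 .
\]
\end{theorem}

Another root value $z$ is treated by $z+x(f-Lz)$, which is linear in $(z,f)$.

\begin{lemma}\label{lem:auer}
Let $\dim W\le D$.
\begin{enumerate}
\item If $B:W\to Y$ is linear and $Y$ is normed, there is a linear $\Lambda:Y\to W$ with $\|B\Lambda y-y\|\le(1+D)\|Bw-y\|$ for all $w,y$.
\item Let $\rho$ be a linear map from a seminormed space onto $W$, and give $W$ the quotient seminorm. If each element of seminorm zero has a preimage of seminorm zero, then $\rho$ has a linear section of norm at most $2D$.
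\end{enumerate}
\end{lemma}

\begin{proof}
For \textit{(i)}, an Auerbach basis gives a projection of norm at most $D$ onto $BW$. For \textit{(ii)}, lift a basis of the null space of the seminorm, and an Auerbach basis of a complement.
\end{proof}

Domination is unchanged when each norm is multiplied by a positive number, or when one passes to a subset of $T$ with the induced order. It has two further stability properties; the second is of Levinson type.

\begin{lemma}\label{lem:stab}
Let the norms be $K$-dominated.
\begin{enumerate}
\item The quotient norms on $V/\R e_1$ are $K$-dominated.
\item Let $g_v\in\mathcal L(V)$ satisfy $\sum_{v\le u}\|g_v-\mathrm I\|_{|\cdot|_v\to|\cdot|_v}\le(3\cdot2^DK)^{-1}$ for all $u$. Put $G_o=g_o$ and $G_v=g_vG_{v^-}$. Then the norms $|G_v\cdot|_v$ are $5K^2$-dominated, with the same basis.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{(i)} The class of $\omega$ in $\Lambda^{k-1}(V/\R e_1)$ has norm $|e_1\wedge\omega|_v/|e_1|_v$.

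\textit{(ii)} Fix $k$ and put $\|\omega\|_v=\max_{u\ge v}|\omega|_u/|\omega_k|_u$. These norms decrease along the tree, $\|\omega_k\|_v=1$, and $\|\cdot\|_v$ is $K$-equivalent to $|\cdot|_v/|\omega_k|_v$. So $\Lambda^kg_v-\mathrm I$ has norm at most $\eta_v=2^DK\|g_v-\mathrm I\|$ for $\|\cdot\|_v$, and $\prod(1+\eta_v)\le3/2$ along every path. By induction along the path,
\[
\|G_u\omega\|_u\le\tfrac32\|G_v\omega\|_v\quad(v\le u),\qquad\|G_u\omega_k-\omega_k\|_u\le\tfrac12 .
\]
Hence $\|G_u\omega\|_u/\|G_u\omega_k\|_u\le\frac92\|G_v\omega\|_v/\|G_v\omega_k\|_v$. Going back to Euclidean norms costs a factor $K^2$.
\end{proof}

We make three reductions for the proof of Theorem \ref{thm:tree}.
\begin{itemize}
\item We assume $p>1$. All constants will be uniform for $1<p\le2$. Since $T$ is finite, the case $p=1$ follows by taking $p$ close to $1$.
\item Put $e=e_1$, $w_v=|e|_v$ and $\|z\|_v=\max_{u\ge v}|z|_u/w_u$. Then $\|e\|_v=1$, and $\|\cdot\|_u\le\|\cdot\|_v$ for $v\le u$. At the cost of a factor $K$, we replace $|\dd x_v|_v$ by $w_v\|\dd x_v\|_v$ in $c_v$.
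\item We may \emph{subdivide}. This means replacing each edge $(v^-,v)$ by $N$ edges with norms $N^{1/p'}|\cdot|_v$, and setting $L=0$ at the new vertices. By H\"older's inequality, restriction and affine interpolation show that the two problems are equivalent within a factor $2$. Domination and the value $J(e,0)$ at the constant function $e$ are unchanged, while the weights $w_v$ become as large as we wish.
\end{itemize}

\begin{lemma}\label{lem:HB}
Let $r\in T$, $U\subset T'$ and $\lambda,\rho>0$. Assume $J_U(x,0)\ge\lambda$ whenever $\|x_r-e\|_r\le\rho$. Then there are linear forms $\theta$ on $V$ and $a$ on $\prod Y_v$ with
\[
\theta(e)=1,\qquad|\theta|\le\rho^{-1}\|\cdot\|_r,\qquad\lambda|\theta(x_r)-a(f)|\le J_U(x,f)\quad\text{for all }x,f .
\]
\end{lemma}

\begin{proof}
The seminorm $z\mapsto\inf_x(\lambda^{-1}J_U(x,0)+\rho^{-1}\|z-x_r\|_r)$ is at least $1$ at $e$. Choose $\theta$ below it with $\theta(e)=1$. Then $\lambda|\theta(x_r)|\le J_U(x,0)$. By the Hahn--Banach theorem, $\theta(x_r)=\Theta(\dd x,Lx)$ for a linear form $\Theta$ of norm at most $1/\lambda$ on the $\ell^p$-sum over $U$. Take $a(f)=\Theta(0,f)$.
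\end{proof}

\subsection{A decomposition of the tree}

A \emph{clock} is a function $\tau$ on $T$ with $\tau_o=0$ and $\sigma_v:=\dd\tau_v\in[0,1]$. Given a clock, put
\[
S_0=\{o\},\qquad S_j=\{v\mid\tau_{v^-}<4j\le\tau_v\}\ \ (j\ge1),\qquad S=\bigcup_jS_j,\qquad S'=S\setminus\{o\}.
\]
The set $S$ is a tree for the induced order, and we write $\hat r\in S_{j-1}$ for the parent of $r\in S_j$. For $r\in S_j$, set
\[
U_r=\{v>r\mid\tau_{v^-}<4j+12\},\qquad J_r=J_{U_r},\qquad\var^r_v(x)=\sum_{r<u\le v}\|\dd x_u\|_u .
\]
Each vertex lies in at most three \emph{windows} $U_r$, and $\tau_v-\tau_r\le13$ on $U_r$.

The next proposition is the core of the argument. It says that inside a window one direction is almost free of cost, and that the data determine one coordinate at the vertices where the weights $\kappa$ do not decay.

\begin{proposition}\label{prop:dec}
There is an absolute constant $A\ge1$ with the following property. Let $0<\delta<1$. After subdividing, there are a clock and numbers $\kappa_r\ge0$, $r\in S'$, such that the following holds, where
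\[
\kappa_r^+=\|(\kappa_c)_{\hat c=r}\|_{\ell^p},\qquad\HH=\{r\in S'\mid\kappa_r^+>\kappa_r/2\}.
\]
\begin{enumerate}
\item For each $r\in S$ there is $h:U_r\cup\{r\}\to V$ with $\|h_r-e\|_r+\var^r_v(h)\le A\delta$ for $v\in U_r\cup\{r\}$, such that the weights $m_v=\delta^{-1}c_v(h,0)+w_v\sigma_v+\mathbf 1_S(v)\kappa_v$ satisfy
\begin{align}
\|m\,\var^r(x)\|_{\ell^p(U_r)}&\le A\,\|(w_v\|\dd x_v\|_v)_v\|_{\ell^p(U_r)}&&\text{for all }x,\label{eq:poinc}\\
\|m\|_{\ell^p(U_r)}&\le A\kappa_r&&\text{if }r\ne o.\label{eq:mass}
\end{align}
\item For $r\in\HH$ there are linear forms $\theta_r,a_r$ with $\theta_r(e)=1$, $|\theta_r|\le C\|\cdot\|_r$ and
\[
\big\|\big(\kappa_r(\theta_r(x_r)-a_r(f))\big)_r\big\|_{\ell^p(\HH)}\le C\,J(x,f)\qquad\text{for all }x,f .
\]
Here $C$ depends only on $\delta$ and $p$, and is bounded for $p\le2$.
\end{enumerate}
\end{proposition}

Note that \eqref{eq:mass} gives $\kappa_r^+\le A\kappa_r$. In particular $\kappa_r>0$ on $\HH$.

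\begin{proof}
Subdivide so that $w_v\ge2J(e,0)/\delta$ for all $v\in T'$. Steps 1--3 treat $p<\infty$.

\step1 The clock, and \textit{(i)}. Let $\varepsilon\le\delta/4$; it is fixed in Step 2. Let $h$ minimize $J(h,0)$ under the constraints $\|h_v-e\|_v\le\varepsilon$, $v\in T$. Put $\mu_v=(c_v(h,0)/\delta)^p$. Starting from the leaves, define $\kappa_v\ge0$ and $\sigma_v$, for $v\in T'$, by
\begin{equation}\label{eq:rec}
\exp(p\sigma_v)\,\kappa_v^p=\mu_v+\sum_{c^-=v}\kappa_c^p,\qquad\sigma_v=(\kappa_v/w_v)^{p'}+\delta^{-1}\|\dd h_v\|_v .
\end{equation}
The solution is unique, since the left side increases with $\kappa_v$. We have $\kappa_v\le\mu(T')^{1/p}\le J(e,0)/\delta$. So $\sigma_v\le1$, and $\sigma$ defines a clock. Also $\|h_r-e\|_r+\var^r(h)\le14\delta$ on $U_r$.

Let $U$ be a subtree with root $v\in T'$, and let $\partial U$ be the set of vertices outside $U$ whose parent is in $U$. Iterating \eqref{eq:rec} gives
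\begin{equation}\label{eq:iter}
\kappa_v^p=\sum_{u\in U}\exp\big(p(\tau_{v^-}-\tau_u)\big)\mu_u+\sum_{u\in\partial U}\exp\big(p(\tau_{v^-}-\tau_{u^-})\big)\kappa_u^p .
\end{equation}
Moreover $w_u\sigma_u\le\mu_u^{1/p}+(\sigma_u\kappa_u^p)^{1/p}$, and $\sigma_u\kappa_u^p\le\mu_u+\sum_{c^-=u}\kappa_c^p-\kappa_u^p$. The last bound telescopes, so that $\sum_U\sigma_u\kappa_u^p\le\mu(U)+\sum_{\partial U}\kappa_u^p$.

Let $v\in U_r\cup\{r\}$, $v\ne o$. Apply these bounds to the part of $U_r\cup\{r\}$ made of the vertices $u\ge v$. Apply \eqref{eq:iter} also to this subtree cut at each of the (at most three) sets $S_i$ that meet $U_r$. All the time differences are at most $14$. Hence
\[
\|m\|_{\ell^p(\{u\in U_r\mid u\ge v\})}\le A_0\kappa_v
\]
with an absolute $A_0$. This contains \eqref{eq:mass}. If $u\in U_r$ and $m_u>0$, then $\kappa_v>0$ for $r<v\le u$, and $\sum_{r<v\le u}(\kappa_v/w_v)^{p'}\le13$. By H\"older's inequality,
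\[
\sum_{u\in U_r}m_u^p\var^r_u(x)^p\le13^{p-1}\sum_{u\in U_r}m_u^p\sum_{r<v\le u}\frac{w_v^p\|\dd x_v\|_v^p}{\kappa_v^p}\le13^{p-1}A_0^p\sum_{v\in U_r}w_v^p\|\dd x_v\|_v^p ,
\]
where terms with $m_u=0$ are omitted. This is \eqref{eq:poinc}.

\step2 A Caccioppoli argument. Let $r\in\HH\cap S_j$ and $Z_r=\{v>r\mid4j+4\le\tau_v<4j+8\}$. We claim that, for $\varepsilon$ small in terms of $\delta$ and of an upper bound for $p$,
\begin{equation}\label{eq:cacc}
\mu(Z_r)^{1/p}\ge\kappa_r/5\ \text{ and }\ \|x_r-e\|_r\le\varepsilon/2\quad\Longrightarrow\quad J_r(x,0)\ge\varepsilon^2\kappa_r .
\end{equation}
Suppose that $J_r(x,0)<\varepsilon^2\kappa_r$. Let $\beta:\R\to[0,1]$ be $1$-Lipschitz, supported in $[1,12]$, and equal to $1$ on $[4,8]$. Put
\[
\zeta_v=\min\{\beta(\tau_v-4j),\ (2-4\varepsilon^{-1}\var^r_v(x))_+\}\ \text{ on }U_r,\qquad\zeta=0\text{ elsewhere}.
\]
Then $\dd\zeta=0$ outside $U_r$, and $|\dd\zeta_v|\le\sigma_v+4\varepsilon^{-1}\|\dd x_v\|_v$. If $\zeta_v>0$, then $\|x_v-e\|_v\le\varepsilon$. So $h'=(1-\zeta)h+\zeta x$ satisfies the constraints. We have
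\[
\dd h'_v=(1-\zeta_v)\dd h_v+\zeta_v\dd x_v+\dd\zeta_v\,(x_{v^-}-h_{v^-}),
\]
and $\|x_{v^-}-h_{v^-}\|_v\le2\varepsilon$ when $\dd\zeta_v\ne0$. Thus the cost is unchanged outside $U_r$, and on $U_r$
\[
c_v(h',0)\le(1-\zeta_v)c_v(h,0)+9c_v(x,0)+2\varepsilon w_v\sigma_v .
\]
Put $a^p=\mu(U_r)$, $b^p=\mu(\{\zeta=1\})$ and $t=11A\varepsilon\delta^{-1}\kappa_r$. The minimality of $h$ and \eqref{eq:mass} give $a\le(a^p-b^p)^{1/p}+t$ and $a\le A\kappa_r$. Hence
\[
b^p\le pa^{p-1}t\le11p\varepsilon\delta^{-1}(A\kappa_r)^p .
\]
On $Z_r\setminus\{\zeta=1\}$ we have $\var^r(x)>\varepsilon/4$. By \eqref{eq:poinc}, this set has $\mu$-measure at most $(4A\varepsilon\kappa_r)^p$. Altogether,
\[
\mu(Z_r)^{1/p}\le A\big((11p\varepsilon/\delta)^{1/p}+4\varepsilon\big)\kappa_r<\kappa_r/5
\]
for small $\varepsilon$. This proves \eqref{eq:cacc}.

\step3 Proof of \textit{(ii)}. Let $r\in\HH$ and $\hat c=r$, and put $C_c=\{u\in Z_r\mid u\ge c\}$. Since $\exp(3)>16$, formula \eqref{eq:iter} gives $\kappa_c\le\mu(C_c)^{1/p}+\kappa_c^+/16$. If $c\notin\HH$, this implies $\kappa_c\le2\mu(C_c)^{1/p}$. Therefore
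\[
\kappa_r^+\le2\mu(Z_r)^{1/p}+\rho_r/16,\qquad\text{where }\rho_r=\|(\kappa_c^+)_{\hat c=r,\ c\in\HH}\|_{\ell^p}.
\]
We define $\theta_r,a_r$ starting from the leaves, with $\theta_r(e)=1$ and $|\theta_r|\le2\varepsilon^{-1}\|\cdot\|_r$. Write $d_r=\kappa_r^+|\theta_r(x_r)-a_r(f)|$.
\begin{itemize}
\item If $\rho_r<2\kappa_r^+$, then $\mu(Z_r)^{1/p}\ge\kappa_r/5$. By \eqref{eq:cacc} and Lemma \ref{lem:HB}, we get $\theta_r,a_r$ with $d_r\le A\varepsilon^{-2}J_r(x,f)$.
\item If $\rho_r\ge2\kappa_r^+$, let $(\theta_r,a_r)$ be the average of the pairs $(\theta_c,a_c)$, for $\hat c=r$ and $c\in\HH$, with weights $(\kappa_c^+/\rho_r)^p$. The bound on $\theta_r$ is inherited, because $\|\cdot\|_c\le\|\cdot\|_r$. By Jensen's inequality and \eqref{eq:poinc},
\[
d_r\le\tfrac12\big\|\big(\kappa_c^+(\theta_c(x_r)-a_c(f))\big)_c\big\|_{\ell^p}\le\tfrac12\|(d_c)_c\|_{\ell^p}+A^2\varepsilon^{-1}J_r(x,f).
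\]
\end{itemize}
The windows have bounded overlap, so $\|d\|_{\ell^p}\le\frac12\|d\|_{\ell^p}+CJ(x,f)$. Since $\kappa_r<2\kappa_r^+$ on $\HH$, this proves \textit{(ii)}.

\step4 The case $p=\infty$. Give the edge $(v^-,v)$ the length $1/w_v$, and put
\[
\lambda_u=\min\Big\{\max_{v>u}c_v(x,0)\ \Big|\ \|x_u-e\|_u\le\delta\Big\},\qquad R_v=\min_{u\in T}\Big(\frac\delta{\lambda_u}+\dist(u,v)\Big),
\]
with $\lambda_u=0$ at the leaves. If all $\lambda_u$ vanish, take $\tau=0$ and an $h$ of cost zero. Otherwise set $\kappa_v=1/R_v$ and $\sigma_v=\kappa_v/w_v$. Since $\lambda_u\le J(e,0)$, we have $\sigma_v\le1/2$.

The function $R$ is $1$-Lipschitz, that is, $|\dd R_v|\le\sigma_vR_v$. Hence $R_v\sim R_r$ and $\dist(r,v)\lesssim R_r$ on $U_r$, with absolute constants. Let $h$ attain $\lambda_r$, and note that $\lambda_r\le\delta\kappa_r$. Then $m\lesssim\kappa_r$ on $U_r$, and \textit{(i)} follows from $\var^r_v(x)\le\dist(r,v)\max_{U_r}w\|\dd x\|$.

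Let $r\in\HH$. There is $c$ with $\hat c=r$ and $R_c<2R_r$. Let $u$ attain the minimum that defines $R_c$. Suppose $u\not\ge r$. Then $R_c\ge R_r+\dist(r,c)$, so $R\ge R_r$ between $r$ and $c$. This gives $\dist(r,c)\ge(\tau_c-\tau_r)R_r\ge3R_r$, a contradiction. Thus $u\ge r$, $\lambda_u\ge\delta\kappa_r/2$ and $\dist(r,u)\lesssim R_r$. Let $\theta_r,a_r$ be given by Lemma \ref{lem:HB} at the vertex $u$. Then \textit{(ii)} holds, because $|\theta_r(x_u-x_r)|\le\delta^{-1}\dist(r,u)J(x,f)$.
\end{proof}

\subsection{The induction on the dimension}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
The case $D=0$ is trivial. Assume the theorem in dimension $D-1$, for every $K$. Apply Proposition \ref{prop:dec} with $\delta=(6\cdot2^DK^2A)^{-1}$.

\step1 The problem in a window. For $r\in S$ we construct a linear map $(z,f)\mapsto\xi^r(z,f)$ with $\xi^r_r=z$ and
\begin{equation}\label{eq:local}
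J_r(\xi^r(z,f),f)\lesssim J_r(x,f)\qquad\text{whenever }x_r=z .
\end{equation}
We may assume $z=0$. Take $h$ from Proposition \ref{prop:dec}\,\textit{(i)}. For $v\in U_r$, choose linear forms $\varphi_v,\psi_v$, bounded by $2\|\cdot\|_v$, with $\varphi_v(h_{v^-})=\psi_v(h_v)=1$. Choose $\varphi_r$, bounded by $\|\cdot\|_r$, with $\varphi_r(e)=1$. Put
\[
g_r=\mathrm I+\varphi_r(\cdot)(h_r-e),\qquad g_v=\mathrm I+\varphi_v(\cdot)\,\dd h_v,\qquad\tilde L_v=L_v-\psi_v(\cdot)L_vh_v .
\]
Define $\tilde J_r$ like $J_r$, with the costs $w_v\|x_v-g_vx_{v^-}\|_v+\|\tilde L_vx_v-f_v\|$. If $x_r=0$, the old and new costs differ by at most $2c_v(h,0)\var^r_v(x)$. By \eqref{eq:poinc}, $|\tilde J_r-J_r|\le2A\delta J_r\le J_r/2$. So it suffices to treat $\tilde J_r$.

Lemma \ref{lem:stab}\,\textit{(ii)} applies to the $g_v$ on $U_r\cup\{r\}$, and $G_ve=h_v$. Substitute $x_v=G_vy_v$, so that $x_v-g_vx_{v^-}=G_v\dd y_v$. We obtain a problem for $y$ with the dominated norms $|G_v\cdot|_v$ and the maps $\tilde L_vG_v$. These maps vanish at $e$. The problem is therefore equivalent to its quotient in $V/\R e$: projecting does not increase the cost, and lifting each increment orthogonally is linear and preserves the cost. Lemma \ref{lem:stab}\,\textit{(i)} and the induction hypothesis give \eqref{eq:local}.

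\step2 Gluing. For $z:S\to V$ with $z_o=0$, put $\xi^r=\xi^r(z_r,f)$ and
\[
J^1(z,f)=\|(J_r(\xi^r,f))_r\|_{\ell^p(S)}+\|(\kappa_r\|z_r-z_{\hat r}\|_r)_r\|_{\ell^p(S')} .
\]
By \eqref{eq:local}, \eqref{eq:poinc} and bounded overlap, $J^1(x_{|S},f)\lesssim J(x,f)$ if $x_o=0$.

Conversely, we build from $(z,f)$, linearly, a function $x$ with $x_o=0$ and $J(x,f)\lesssim J^1(z,f)$. Let $\chi(t)=\min(1,(t-1)_+)$. If $4j\le\tau_v<4j+4$, let $r\le v$ be the vertex in $S_j$, and put
\[
x_v=\xi^o_v\quad(j=0),\qquad x_v=\xi^{\hat r}_v+\chi(\tau_v-4j)\,(\xi^r_v-\xi^{\hat r}_v)\quad(j\ge1).
\]
If $j=0$, then $c_v(x,f)=c_v(\xi^o,f)$. If $j\ge1$ and $v=r$, then $x=\xi^{\hat r}$ at $v$ and at $v^-$, so $c_v(x,f)=c_v(\xi^{\hat r},f)$. In the remaining case,
\[
c_v(x,f)\le c_v(\xi^r,f)+c_v(\xi^{\hat r},f)+w_v\sigma_v\big(\var^r_v(\xi^r)+\|z_r-z_{\hat r}\|_r+\var^{\hat r}_v(\xi^{\hat r})\big).
\]
The bound for $J(x,f)$ now follows from \eqref{eq:poinc} and \eqref{eq:mass}.

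\step3 The problem on $S$. For $r\in S'$, let $r^*$ be the nearest strict ancestor of $r$ in $\HH\cup\{o\}$. Put
\[
b_r=\kappa_r\|z_r-z_{\hat r}\|_r,\qquad b_r^*=\kappa_r\|z_r-z_{r^*}\|_r .
\]
They are equal if $\hat r\in\HH\cup\{o\}$. Otherwise $|b_r-b_r^*|\le\kappa_r\|z_{\hat r}-z_{\hat r^*}\|_{\hat r}$ and $\kappa^+_{\hat r}\le\kappa_{\hat r}/2$. Hence $\|b-b^*\|_{\ell^p}\le\frac12\|b^*\|_{\ell^p}$, and we may replace $b$ by $b^*$ in $J^1$.

Let a bar denote classes in $V/\R e$. For $r\in\HH$, we further replace $b_r^*$ by
\[
\kappa_r\big(\|\bar z_r-\bar z_{r^*}\|_r+|\theta_r(z_r)-a_r(f)|+|\theta_r(z_{r^*})-a_r(f)|\big),
\]
and we call the resulting functional $J^2$. Since $\|y\|_r\lesssim\|\bar y\|_r+|\theta_r(y)|$, we have $J^1\lesssim J^2$. By Proposition \ref{prop:dec}\,\textit{(ii)}, we still have $J^2(x_{|S},f)\lesssim J(x,f)$. So it remains to minimize $J^2$ linearly, up to a constant.

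If $r\in S'\setminus\HH$, the variable $z_r$ occurs only in $J_r(\xi^r,f)$ and in $b_r^*$. Lemma \ref{lem:auer}\,\textit{(i)} chooses it as a linear function of $(z_{r^*},f)$. After this substitution, and up to constants, $J^2$ takes the form
\[
\|(\kappa_r\|\bar z_r-\bar z_{r^*}\|_r)_r\|_{\ell^p(\HH)}+\|(\|L'_rz_r-f'_r\|)_r\|_{\ell^p(\HH\cup\{o\})},
\]
where $L'_r$ is linear and $f'$ is linear in $f$. The root term does not depend on $z$. For $r\in\HH$, the component of $z_r$ along $e$ now occurs in one term only. Lemma \ref{lem:auer}\,\textit{(i)} chooses it as a linear function of $(\bar z_r,f)$. What is left is a problem in $V/\R e$ on the tree $\HH\cup\{o\}$. Its norms are $K$-equivalent to multiples of the Euclidean quotient norms. Lemma \ref{lem:stab}\,\textit{(i)} and the induction hypothesis finish the proof.
\end{proof}

\section{Closed ideals of Besov spaces on the whole space}\label{sec:ideal}

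In this section $0<s<M$, $\mathbf B=\dB^s_{p,p,(M)}(\R^n)$, and $[u]$ is the seminorm of $\mathbf B$. Let $\mathcal Q_j$ be the family of dyadic cubes of side $2^{-j}$. For such a cube $Q$, with side $\ell_Q$ and lower corner $x_Q$, and for $P\in\Pol_M$, put
\[
|P|_Q^2=\sum_\beta\ell_Q^{2|\beta|}|\partial^\beta P(x_Q)|^2 .
\]

\begin{lemma}\label{lem:polydom}
Attach a cube $Q_v$ to each vertex of a tree. Assume that $\ell_{Q_u}\le\ell_{Q_v}$ and $|x_{Q_u}-x_{Q_v}|\le\Lambda\ell_{Q_v}$ whenever $v\le u$. Then the norms $|\cdot|_{Q_v}$ are $K(n,M,\Lambda)$-dominated.
\end{lemma}

\begin{proof}
Take the monomials $x^\beta/\beta!$ as a basis, in an order of nondecreasing degree. Translations are triangular and unipotent in this basis. So $|\omega_k|_Q=\ell_Q^{d_k}$, where $d_k$ is the sum of the first $k$ degrees. Moving the base point from $x_{Q_v}$ to $x_{Q_u}$, at the scale $\ell_{Q_v}$, changes the norm by a bounded factor. Then changing the scale multiplies the norm of any $k$-vector by at most $(\ell_{Q_u}/\ell_{Q_v})^{d_k}$.
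\end{proof}

Let $\varphi\in\C^M_c$ be the tensor product B-spline of degree $M+1$, supported in $[0,M+2]^n$, and let $\varphi_Q=\varphi((\cdot-x_Q)/\ell_Q)$. These functions are nonnegative, $\sum_{Q\in\mathcal Q_j}\varphi_Q=1$, and
\[
\varphi_Q=\sum_{R\in\mathcal Q_{j+1}}a_{QR}\varphi_R,\qquad a_{QR}\ge0,\qquad\sum_{Q\in\mathcal Q_j}a_{QR}=1 .
\]
In particular $\supp\varphi_R\subset\supp\varphi_Q$ if $a_{QR}>0$. Fix a large $\Lambda=\Lambda(n,M)$, so that $\supp\varphi_Q\subset\Lambda Q$.

\begin{lemma}\label{lem:localize}
Let $j\in\Z$. All $\ell^p$-norms below are over $Q\in\mathcal Q_j$.
\begin{enumerate}
\item For $u\in\mathbf B$ there are $P_Q\in\Pol_M$ with
\[
2^{js}\|(\|u-P_Q\|_{\Le^p(\Lambda Q)})\|_{\ell^p}\lesssim\|G_j(u)\|_p,\qquad\|([\varphi_Q(u-P_Q)])\|_{\ell^p}\lesssim[u].
\]
\item For finitely many $g_Q\in\mathbf B$ supported in $\Lambda Q$, one has $2^{js}\|\sum g_Q\|_p+[\sum g_Q]\lesssim\|([g_Q])\|_{\ell^p}$.
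\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, let $j=0$. \textit{(i)} Poincar\'e's inequality gives $P_Q$ with $\|\dot S_0u-P_Q\|_{\W^{M,p}(\Lambda Q)}\lesssim\|\nabla^M\dot S_0u\|_{\Le^p(\Lambda Q)}$. The first bound follows. For the second, it remains to treat $u-\dot S_0u$, whose norm in $\B^s_{p,p}$ is $\lesssim[u]$. The map $g\mapsto(\varphi_Qg)_Q$ is bounded from $\B^s_{p,p}$ to $\ell^p(\B^s_{p,p})$, by real interpolation between $\Le^p$ and $\W^{M,p}$.

\textit{(ii)} Use (F1). A difference whose step exceeds the diameter of $\Lambda Q$ gives $\|g_Q\|_p\lesssim[g_Q]$. For $|h|\le1$, the supports of the $\mathrm D_h^Mg_Q$ have bounded overlap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
Let $I$ be a closed ideal. Mollifying $\varphi_Q$ shows that $\varphi_QI\subset I$. So the seminorm
\[
\mathcal N_Q(g)=\inf\{[\varphi_Qg-v]\mid v\in I,\ \supp v\subset\Lambda Q\}
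\]
vanishes on $I$.

\step1 The tree. Fix $N\ge1$. Following \cite{YYZ}, consider the chains $v=(Q_{-N},\dots,Q_j)$, $|j|\le N$, such that $Q_i\in\mathcal Q_i$, $a_{Q_iQ_{i+1}}>0$, and $\supp\varphi_{Q_{-N}}$ meets $K_N=[-2^N,2^N]^n$. With the empty chain $o$ as a root, they form a finite tree. Let $Q_v$ be the last cube of $v$, and $Q_o=[0,2^N)^n$. Put $\pi_v=\prod_ia_{Q_iQ_{i+1}}$. By induction on the level,
\begin{equation}\label{eq:pi}
\sum_{v\ne o,\ Q_v=Q}\pi_v\le1,\qquad\sum_{c^-=v}\pi_c\varphi_{Q_c}=\pi_v\varphi_{Q_v}\quad\text{if $v\ne o$ is not a leaf.}
\end{equation}
On $V=\Pol_M$, take the norms $|P|_v=\pi_v^{1/p}\ell_{Q_v}^{n/p-s}|P|_{Q_v}$. They are dominated, by Lemma \ref{lem:polydom}. At a leaf $v$, let $Y_v$ be the normed quotient of $(\mathbf B,\pi_v^{1/p}\mathcal N_{Q_v})$, let $L_vP$ be the class of $P$, and let $f_v$ be the class of $u\in\mathbf B$. At other vertices let $Y_v=0$.

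The polynomials of Lemma \ref{lem:localize}\,\textit{(i)} give a competitor $v\mapsto P_{Q_v}$. Its cost is $\lesssim[u]$, by \eqref{eq:pi} and (F1). Apply Theorem \ref{thm:tree}, and choose the root value by Lemma \ref{lem:auer}\,\textit{(i)}. We obtain polynomials $P_v$ that depend linearly on $u$, vanish if $u\in I$, and have cost $\lesssim[u]$.

\step2 An approximate projection. Put
\[
T_Nu=P_o+\sum_{v\ne o}\pi_v\varphi_{Q_v}\,\dd P_v .
\]
Let $w_j$ be the part of this sum at level $j$. By \eqref{eq:pi}, Jensen's inequality and bounded overlap, $2^{j(s-l)}\|\nabla^lw_j\|_p$ is controlled, for $l=0$ and $l=M$, by the $\ell^p$-norm of the $|\dd P_v|_v$ at that level. So $[T_Nu]\lesssim[u]$, by (F2).

By \eqref{eq:pi}, the sum telescopes. On $K_N$ we get
\[
u-T_Nu=\sum_{v\text{ leaf}}\pi_v\varphi_{Q_v}(u-P_v).
\]
Use the definition of $\mathcal N_{Q_v}(u-P_v)$, Jensen's inequality and Lemma \ref{lem:localize}\,\textit{(ii)}. The right side is then the sum of an element of $I$ and of a function $g_N$ with $2^{Ns}\|g_N\|_p+[g_N]\lesssim[u]+1$. Hence
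\begin{equation}\label{eq:approx}
\eta\,(u-T_Nu-g_N)\in I\qquad\text{if $\eta\in\C_c^\infty$ is supported in }K_N .
\end{equation}

\step3 Passing to the limit. Let $\Pi_0$ be the orthogonal projection of $\Le^2(B(0,1))$ onto $\Pol_M$; it extends to $\Le^1$. Write $\Pol_M=(\Pol_M\cap I)\oplus\Pol'$. Subtract from $T_Nu$ the first component of $\Pi_0T_Nu$. This keeps all the properties above, and now $\Pi_0T_Nu\in\Pol'$. By (F3) and (F4), the sequence $T_Nu-\Pi_0T_Nu$ is relatively compact in $\Le^p_\loc$.

The sequence $\Pi_0T_Nu$ is bounded. Otherwise, divide \eqref{eq:approx} by its norm and pass to a subsequence. We find a nonzero $P\in\Pol'$ with $\eta P\in I$ for all $\eta$. Then $P\in I$, a contradiction.

So $Tu=\lim T_Nu$ exists in $\Le^p_\loc$ along a fixed free ultrafilter. The map $T$ is linear and vanishes on $I$, and $[Tu]\lesssim[u]$ by (F1). By \eqref{eq:approx} and (F3), $\eta(u-Tu)\in I$ for all $\eta$, so $u-Tu\in I$. Thus $\mathrm I-T$ is the required projection.

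If $s>n/p$, the functions that vanish on a given set form a closed ideal, by (F3). In this case $Tu$ depends only on the restriction of $u$ to that set, and extends it.
\end{proof}

\section{The trace theorem}\label{sec:trace}

In this section $\alpha=s-1/p>0$. Unless stated otherwise, $M>s$.

\subsection{Function spaces on the boundary}

Let $\mathcal D_j$ be the family of dyadic cubes of $\R^{n-1}$ with side $2^{-j}$. For $Q\in\mathcal D_j$, let $\Gamma_Q$ be the part of $\Gamma$ above $Q$, and $x_Q$ the point of $\Gamma$ above the centre of $Q$. In this section, $|P|_Q$ is the maximum of $|P|$ on $B(x_Q,2^{-j})$. We write $Q'\sim Q$ if $Q'\in\mathcal D_{j-1}\cup\mathcal D_j$ and the closures of $Q$ and $Q'$ meet.

\begin{definition}\label{def:T}
A \emph{field} is a family $\PP=(P_Q)$ in $\Pol_M$, indexed by all dyadic cubes. It is \emph{decaying} if $\sup_{Q\in\mathcal D_j}|P_Q|_Q\to0$ as $j\to-\infty$. For $f\in\Le^p_\loc(\Gamma)$, put $\lambda_Q=\max_{Q'\sim Q}|P_Q-P_{Q'}|_Q$ and
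\[
e_j(f,\PP)=2^{j\alpha}\big\|\big(\|f-P_Q\|_{\Le^p(\Gamma_Q)}+2^{-j(n-1)/p}\lambda_Q\big)_{Q\in\mathcal D_j}\big\|_{\ell^p}.
\]
The space $\dot{\mathrm T}^\alpha_{p,q}(\Gamma)$, which depends on $M$, is defined by the seminorm $\inf_\PP\|(e_j(f,\PP))_j\|_{\ell^q}$.
\end{definition}

Let $B_Q$ be the ball of radius $2^{-j}$ whose centre lies at height $\Lambda2^{-j}$ above $x_Q$. Let $\hat B_Q$ be the convex hull of the balls $B_{Q'}$, $Q'\sim Q$. We fix $\Lambda$ so large that $\hat B_Q\subset\Omega$ and $\dist(\hat B_Q,\Gamma)\sim2^{-j}$. Then the sets $\hat B_Q$, of all sizes together, have bounded overlap. As in \cite{FJ}, this is why the spaces with $q=p$ share the same traces.

\begin{lemma}\label{lem:ana}
Let $P_Q(u)$ be the orthogonal projection of $u$ onto $\Pol_M$ in $\Le^2(B_Q)$, extended to $\Le^1$. For $u\in\dX_{(M)}$,
\[
\|(e_j(\Tr u,\PP(u)))_j\|_{\ell^q}\lesssim\|u\|_{\dX}.
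\]
If $p<\infty$ and $u\in\dX$, the field $\PP(u)$ is decaying.
\end{lemma}

\begin{proof}
We have $\lambda_Q\lesssim2^{jn}\inf_{P\in\Pol_M}\|u-P\|_{\Le^1(\hat B_Q)}$. So Poincar\'e's inequality gives
\[
2^{j(s-n/p)}\lambda_Q\lesssim\|G_j(u)\|_{\Le^p(\hat B_Q)} .
\]
For Besov spaces, we sum by (F1). For $\Hs^{s,p}$, we use $\sup_jG_j(u)\lesssim\mathcal M(\sup_i2^{is}|\dot\Delta_iu|)$ and the bounded overlap over all sizes. For $\W^{s,1}$, we use the same overlap, with $G_j(u)$ replaced by $|\nabla^s(u-P)|$ for a suitable $P\in\Pol_M$. This bounds the terms $\lambda_Q$ in $e_j$.

Put $f_j=\sum_{Q\in\mathcal D_j}P_Q\mathbf 1_{\Gamma_Q}$. The estimate just proved bounds $(2^{j\alpha}\|f_j-f_{j-1}\|_{\Le^p(\Gamma)})_j$ in $\ell^q$. With $s$ replaced by $s'\in(1/p,s)$, it also shows that $\lim_jf_j$ depends continuously on $u\in\B^{s'}_{p,p}$. The limit is local in $u$, and it equals $u_{|\Gamma}$ for continuous $u$. Hence it is $\Tr u$. Since $\alpha>0$, summing over $i>j$ bounds $(2^{j\alpha}\|\Tr u-f_j\|_p)_j$ in $\ell^q$.

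The last assertion follows from $\dX\subset\Le^p+\C_0$.
\end{proof}

Let $(\varphi_Q)_{Q\in\mathcal D_j}$ be a smooth partition of unity on $\R^{n-1}$, obtained by translation and dilation, with $\supp\varphi_Q\subset\frac32Q$. Let $\chi_j$ be smooth, equal to $1$ where $\dist(\cdot,\Gamma)\le2^{-j}$ and to $0$ where $\dist(\cdot,\Gamma)\ge2^{1-j}$, with $|\nabla^l\chi_j|\lesssim2^{jl}$. Outside $\Gamma$, define
\[
\mathcal E\PP=\sum_{j\in\Z}(\chi_j-\chi_{j+1})u_j,\qquad u_j(x)=\sum_{Q\in\mathcal D_j}\varphi_Q(x')P_Q(x).
\]

\begin{lemma}\label{lem:syn}
If $(e_j(f,\PP))_j\in\ell^q$, then $\mathcal E\PP\in\dX_{(M)}$, $\Tr\mathcal E\PP=f$ and $\|\mathcal E\PP\|_{\dX}\lesssim\|(e_j(f,\PP))_j\|_{\ell^q}$. If moreover $\PP$ is decaying, then $\mathcal E\PP\in\dX$.
\end{lemma}

\begin{proof}
Put $w_j=\chi_j(u_j-u_{j-1})$. On $Q\times\R$, we have $|\nabla^lw_j|\lesssim2^{jl}\lambda_Q$, and $w_j$ is supported within $C2^{-j}$ of $x_Q$. So $\|\nabla^lw_j\|_p\lesssim2^{j(l-s)}e_j$. On any fixed ball and for large $N$, summation by parts gives
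\[
\mathcal E\PP=u_{-N}+\sum_{j>-N}w_j,\qquad|\nabla^Mu_{-N}|\lesssim2^{-N(M-s+n/p)}e_{-N}\to0 .
\]
Thus $\nabla^M\mathcal E\PP=\sum_j\nabla^Mw_j$, and (F2) gives the Besov estimate. It implies the estimate for $\W^{s,1}$. The series converges in $\B^{s'}_{p,p}$ for $s'<s$. Its partial sums, added to $u_{-N}$, equal $u_j$ on $\Gamma$, and $\|u_j-f\|_{\Le^p(\Gamma)}\lesssim2^{-j\alpha}e_j$. So the trace is $f$.

For $\Hs^{s,p}$, put $g_j=\sum_{Q\in\mathcal D_j}\lambda_Q\mathbf 1_{B_Q}$. Then $|\nabla^lw_j|\lesssim2^{jl}\mathcal Mg_j$, hence $|\dot\Delta_iw_j|\lesssim\min(1,2^{(j-i)M})\mathcal M\mathcal Mg_j$. Young's inequality, the Fefferman--Stein inequality and the bounded overlap of the balls $B_Q$ give
\[
\|\mathcal E\PP\|_{\dot\Hs^{s,p}}\lesssim\Big\|\Big(\sum_j|2^{js}g_j|^2\Big)^{1/2}\Big\|_p\lesssim\|(e_j)_j\|_{\ell^p}.
\]

Finally, let $\PP$ be decaying. The function $\sum_{j>0}w_j$ is in $\Le^p$ and is supported near $\Gamma$. The remainder $\chi_0u_0+\sum_{j<0}(\chi_j-\chi_{j+1})u_j$ is bounded, and tends to $0$ uniformly as $\dist(\cdot,\Gamma)\to\infty$. A strip around $\Gamma$ has uniformly small density in large balls, so both functions are in $\Sh$.
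\end{proof}

These lemmas prove Theorem \ref{thm:pos}\,\textit{(i)}. They also give the following tool.

\begin{corollary}\label{cor:W}
The linear operator $\mathcal Wu=\mathcal E\PP(u)$ depends only on $u_{|\Omega}$ and preserves traces. If $\X$ and $\mathrm Y$ are two of our spaces with the same $s,p,q$, it is bounded from $\dX_{(M)}(\Omega)$ to $\dot{\mathrm Y}_{(M)}(\R^n)$. If $p<\infty$, it is also bounded from $\dX(\Omega)$ to $\dot{\mathrm Y}(\R^n)$.
\end{corollary}

\subsection{The right inverses}

\begin{proof}[Proof of Theorem \ref{thm:pos}\,\textit{(ii)} and \textit{(iii)}]
It suffices to construct operators with values in the spaces on $\R^n$. In Steps 1--4, $q=p$.

\step1 The case $M>s$. By (F3), the kernel of $\Tr$ in $\dB^s_{p,p,(M)}$ is a closed ideal. Let $\mathrm I-T$ be the projection onto it given by Theorem \ref{thm:ideal}. For $u\in\dX_{(M)}$, the function $\mathcal WT\mathcal Wu$ depends only on $\Tr u$ and has the same trace. By Corollary \ref{cor:W}, this defines a linear right inverse.

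\step2 The case $s-n/p<M\le s$. Let $E'$ be a right inverse for some $M'>s$, and let $I'$ be the kernel of $\Tr$ in $\dX_{(M')}$. Let $\rho$ be the projection onto the polynomial summand in (F4), and give $W=\rho(I')$ the quotient seminorm.

Suppose that $w\in W$ has seminorm zero. There are $v_k\in I'$ with $\rho v_k=w$ and $\|v_k\|_{\dX}\to0$. By (F3) and (F4), there are $P_k\in\Pol_M$ with $\Tr(w+P_k)\to0$ in $\Le^p_\loc(\Gamma)$. Since $\Tr\Pol_M$ is finite-dimensional, $w+P\in I'$ for some $P\in\Pol_M$. So Lemma \ref{lem:auer}\,\textit{(ii)} gives a bounded linear section $\Lambda:W\to I'$ of $\rho$.

If $f=\Tr u$ with $u\in\dX_{(M)}$, then $\rho E'f=\rho(E'f-u)$ lies in $W$, with seminorm $\lesssim\|u\|_{\dX}$. Hence $Ef=E'f-\Lambda\rho E'f$ is a right inverse on $\dX_{(M)}$. This covers $\dX$ when $s<n/p$.

\step3 The space $\dX$ for $s=n/p$. Here $p<\infty$. Let $E_1$ be a right inverse on $\dX_{(1)}$. We claim that $\mathcal WE_1$ is one on $\dX$. Let $u\in\dX$ and $g=E_1\Tr u-u$. By Lemmas \ref{lem:ana} and \ref{lem:syn}, it is enough to show that $\PP=\PP(g)$ is decaying.

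Since $\Tr g=0$, the numbers $e_j=e_j(0,\PP)$ are in $\ell^p$, and so tend to $0$. As $\alpha=(n-1)/p$, for $Q\in\mathcal D_j$ we have $\lambda_Q\le e_j$ and $\inf_{\Gamma_Q}|P_Q|\lesssim e_j$. The function $g\in\dX_{(1)}$ has bounded mean oscillation, by Bernstein's inequality and (F1). Hence $\nabla P_{Q'}\to0$ locally uniformly along the ancestors $Q'$ of $Q$. Telescoping the gradients along these ancestors gives $|P_Q|_Q\lesssim\sum_{i\le j}2^{i-j}e_i$, which tends to $0$ as $j\to-\infty$.

\step4 Inhomogeneous spaces. Let $\eta_k=\eta(\cdot-k)$, $k\in\Z^n$, be a smooth partition of unity, and let $\tilde\eta_k=\tilde\eta(\cdot-k)$ be cut-offs equal to $1$ on $\supp\eta_k$. For our spaces with $q=p$, one has $\|(\|\eta_ku\|_\X)_k\|_{\ell^p}\lesssim\|u\|_\X$. Also $\|\sum_kg_k\|_\X\lesssim\|(\|g_k\|_\X)_k\|_{\ell^p}$ if $\supp g_k\subset\supp\tilde\eta_k$. This is the localization principle \cite[2.4.7]{T}; it is elementary for $\W^{s,1}$.

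Let $f=\Tr u$, and let $E'$ be as in Step 1. Write $E'(\eta_kf)=g_k+P_k$, where $P_k$ is the projection onto $\Pol_M$ in $\Le^2(B(k,1))$. By (F3) and (F4), $\|\tilde\eta_kg_k\|_\X\lesssim\|\eta_ku\|_\X$. Moreover
\[
\Tr(\tilde\eta_kP_k)=\Tr(\eta_ku-\tilde\eta_kg_k).
\]
Give the finite-dimensional space $\Tr(\tilde\eta_k\Pol_M)$ the quotient norm coming from the elements of $\X$ supported in $\supp\tilde\eta_k$. Let $\Lambda_k$ be a section as in Lemma \ref{lem:auer}\,\textit{(ii)}. Then $Ef=\sum_k\big(\tilde\eta_kg_k+\Lambda_k\Tr(\tilde\eta_kP_k)\big)$ is a linear right inverse.

\step5 The case $s<1+1/p$. Take $M=2$. By \cite[Corollary 4.7]{G}, $f\in\dB^\alpha_{p,q}(\Gamma)$ means that $F=f(\cdot,\phi)$ is in $\dB^\alpha_{p,q}(\R^{n-1})$, with equivalent norms. Let $P_Q$ be the constant equal to the mean of $F$ on $Q$. Then
\[
e_j(f,\PP)\lesssim2^{j\alpha}\sup_{|h|\le2^{-j}}\|\mathrm D^1_hF\|_p ,
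\]
which is in $\ell^q$ because $0<\alpha<1$.

The field is decaying. For $p<\infty$, this follows from $F\in\Le^p+\C_0$. For $p=\infty$, we have $F\in\Le^\infty\cap\Sh$, and we approximate the indicator of a cube in $\Le^1$ by functions with Fourier transform in $\C_c^\infty$. By Lemma \ref{lem:syn}, $Ef=\mathcal E\PP$ has the required properties.
\end{proof}

\section{A domain without linear right inverses}\label{sec:neg}

In this section $\gamma=s-1-1/p\ge0$. We build boundary data that can be lifted at different scales, in such a way that no linear rule always picks a good scale.

\subsection{The domain and the test functions}

Let $\varkappa:\R\to[0,1]$ be smooth and $1$-periodic, equal to $0$ on an interval and to $1$ on another. Let $\varkappa_0,\varkappa_1\ge0$ be smooth and $1$-periodic, with mean $1$, and supported in $\{\varkappa=0\}$ and $\{\varkappa=1\}$ respectively. Let $\eta\in\C_c^\infty((-4,4)^{n-1})$ satisfy $0\le\eta\le1$, and $\eta=1$ on $[-2,2]^{n-1}$.

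To each quadruple of integers $\nu=(k,j,l,M)$, with $k\le j\le l$ and $M\ge1$, attach a cube $K_\nu\subset\R^{n-1}$ of side $8M2^{-k}$. Choose these cubes disjoint and locally finite. In coordinates $y$ centred at $K_\nu$, put
\[
\phi(y)=2^{-l}\varkappa(2^jy_1)\,\eta(2^ky/M),
\]
and let $\phi=0$ outside the cubes. Then $\phi$ is smooth and globally Lipschitz.

Now fix $s,p,q$ and an integer $M\ge s+1$. We use only the $\nu$ with this last entry, and constants do not depend on $k,j,l$. Let $\psi^0$ be smooth, positive in $(0,1)^{n-1}$ and zero outside. Let $\psi$ be its $M$-th difference with step $1$ in the variable $y_1$. Put $\vartheta(y)=2^{k(n-1)/p}\psi(2^ky)$ and $\vartheta^*(y)=2^{k(n-1)/p'}\psi(2^ky)$. Define $f_\nu=\Tr(x_n\vartheta)$ and
\[
\lambda_\nu(u)=2^l\int\big(u(y,2^{-l})\varkappa_1(2^jy_1)-u(y,0)\varkappa_0(2^jy_1)\big)\vartheta^*(y)\,\dd y .
\]
This functional depends only on $\Tr u$. It vanishes on $f_{\nu'}$ for $\nu'\ne\nu$, and
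\begin{equation}\label{eq:lower}
\lambda_\nu(f_\nu)=\int\varkappa_1(2^{j-k}y_1)\psi(y)^2\,\dd y\ge c>0 .
\end{equation}
Indeed, the integral is positive and tends to $\int\psi^2$ as $j-k\to\infty$.

Call $g$ a \emph{block of scale $i$} if it is supported in $K_\nu\times\R$ and $\|\nabla^mg\|_p\lesssim2^{i(m-s)}$ for $m=0,M$. Let $\chi\in\C_c^\infty(\R)$ equal $1$ on $[-1,1]$. The following functions all have trace $f_\nu$:
\begin{itemize}
\item $u_{\nu,i}=x_n\chi(2^ix_n)\vartheta$, for $k\le i\le j$, which is $2^{i\gamma}$ times a block of scale $i$;
\item $v_\nu=2^{-l}\varkappa(2^jy_1)\chi(2^jx_n)\vartheta$, which is $2^{j-l+j\gamma}$ times a block of scale $j$.
\end{itemize}
Sums of blocks are estimated by (F2) and the disjointness of the cubes.

\begin{lemma}\label{lem:lambda}
Let $U\in\dB^s_{p,q,(M)}(\R^n)$. Then $\lambda_\nu(U)=\sum_i\lambda_\nu(\dot\Delta_iU)$, and
\[
|\lambda_\nu(\dot\Delta_iU)|\lesssim(b'_{i,\nu}+b''_{i,\nu})\,C_{i,\nu}(U),
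\]
where
\[
b'_{i,\nu}=2^{-\gamma\max(i,k)}\min(1,2^{i-k})\mathbf 1_{i\le j},\qquad b''_{i,\nu}=2^{l-j-j\gamma}\,2^{-|i-j|},
\]
\[
C_{i,\nu}(U)=2^{i(1+\gamma)}\sum_{m\le2M}2^{-im}\Big\|\sup_{x_n}|\nabla^m\dot\Delta_iU|\Big\|_{\Le^p(K_\nu)} .
\]
Moreover $\|(C_{i,\nu}(U))_\nu\|_{\ell^p}\lesssim2^{is}\|\dot\Delta_iU\|_p$.
\end{lemma}

\begin{proof}
The last bound follows from $\sup_t|g|^p\le p\int|g|^{p-1}|\partial_tg|\,\dd t$ and Bernstein's inequality; it is immediate for $p=\infty$.

The number $2^{-k}$ is a period of $\varkappa_0(2^j\cdot)$ and $\varkappa_1(2^j\cdot)$. So the $M$ differences in $\vartheta^*$ can be moved onto the argument of $\lambda_\nu$. This gives $\lambda_\nu(\dot S_iU)\to0$ as $i\to-\infty$. The continuity of the trace gives $\lambda_\nu(\dot S_iU)\to\lambda_\nu(U)$ as $i\to+\infty$.

Put $g=\dot\Delta_iU$. For $i>j$, H\"older's inequality gives $|\lambda_\nu(g)|\lesssim2^{l-i(1+\gamma)}C_{i,\nu}\le b''_{i,\nu}C_{i,\nu}$. For $i\le j$, write $\varkappa_a=1+(\varkappa_a-1)$, $a=0,1$. The constant terms contribute
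\[
2^l\int_0^{2^{-l}}\!\!\int\partial_ng(y,t)\,\vartheta^*(y)\,\dd y\,\dd t .
\]
This is $\lesssim2^{-i\gamma}\min(1,2^{(i-k)M})C_{i,\nu}\le b'_{i,\nu}C_{i,\nu}$, where we move the differences onto $g$ if $i<k$. In the terms with $\varkappa_a-1$, we move the differences in the same way if $i<k$, and then integrate by parts $M$ times in $y_1$. The total gain is $2^{(i-j)M}$. So these terms are $\lesssim2^{l-i(1+\gamma)}2^{(i-j)M}C_{i,\nu}\le b''_{i,\nu}C_{i,\nu}$.
\end{proof}

\subsection{Proof of the non-existence theorem}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
In case \textit{(i)}, suppose that a linear right inverse exists. Enlarge $M$ if necessary, and compose with $\mathcal W$. We obtain a linear map $E$, from the span of the $f_\nu$ to $\dB^s_{p,q,(M)}(\R^n)$, with
\[
\Tr Ef=f,\qquad\|E\Tr u\|_{\dB^s_{p,q}}\lesssim\|u\|_{\B^s_{p,q}}\quad\text{for }u\in\C_c^\infty .
\]

\step1 The case $q\ne p$, with $\gamma>0$ or $q>1$. For $N\ge1$ and $1\le a,b\le N$, choose $\nu=\nu(a,b)$ and $t=t_{ab}$ as follows.
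\begin{itemize}
\item If $\gamma>0$: $k=a$, $j=N+b$, $l=\lceil j+(j-k)\gamma\rceil$ and $t=2^{-k\gamma}$.
\item If $\gamma=0$: with $m=N+a$ and $j_0=2^{2N}$, take $k=j_0-2^m$, $j=j_0+b$, $l=j+\lceil m/q'\rceil$ and $t=2^{m/q'}$.
\end{itemize}
Put $F_{ab}=tf_\nu$. It is the trace of $tv_\nu$, a block whose scale is determined by $b$. If $\gamma>0$, it is also the trace of $tu_{\nu,k}$, a block of scale $a$. If $\gamma=0$, it is also the trace of $t$ times the average of the $u_{\nu,i}$ over $j_0-2^m\le i<j_0-2^{m-1}$. This is a sum of $2^{m-1}$ blocks with coefficients $2^{1-m/q}$, and the ranges of scales are disjoint for distinct $a$. In both cases, (F2) gives
\begin{equation}\label{eq:two}
\Big\|E\sum_{a,b}\xi_{ab}F_{ab}\Big\|_{\dB^s_{p,q}}\lesssim\min\big(\|\xi\|_{\ell^q_a(\ell^p_b)},\|\xi\|_{\ell^q_b(\ell^p_a)}\big).
\end{equation}

Next, write $t^{-1}\lambda_\nu=\Lambda'_{ab}+\Lambda''_{ab}$, where
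\[
\Lambda'_{ab}(U)=t^{-1}\sum_i\frac{b'_{i,\nu}}{b'_{i,\nu}+b''_{i,\nu}}\,\lambda_\nu(\dot\Delta_iU).
\]
We have $t^{-1}b''_{i,\nu}\lesssim2^{-|i-j|}$. We also have $t^{-1}b'_{i,\nu}\lesssim\beta_{ai}$, where
\[
\beta_{ai}=2^{-\min(1,\gamma)|i-a|}\quad(\gamma>0),\qquad\beta_{ai}=2^{-m/q'}2^{-|i-j_0|/2^m}\quad(\gamma=0).
\]
The matrix $\beta$ is bounded on $\ell^q$, uniformly in $N$. For $\gamma=0$, this follows from H\"older's inequality on the sets $\{|i-j_0|\sim2^r\}$ and Young's inequality, since $\sum_{r\in\Z}2^{r/q'}2^{-2^r}<\infty$ for $q>1$. By Lemma \ref{lem:lambda} and Minkowski's inequality, $\Lambda'$ is bounded into $\ell^q_a(\ell^p_b)$, and $\Lambda''$ is bounded into $\ell^q_b(\ell^p_a)$.

Put $d'_{ab}=\Lambda'_{ab}(EF_{ab})$ and $d''_{ab}=\Lambda''_{ab}(EF_{ab})$. By \eqref{eq:lower}, $d'_{ab}+d''_{ab}\ge c$. The roles of $a$ and $b$ are now symmetric, so we may assume that $d'_{ab}\ge c/2$ for at least half of the pairs. Apply $\Lambda'$ and \eqref{eq:two} to $(\pm\xi_{ab})$, and average over the signs to extract the diagonal. We get
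\[
\|(d'_{ab}\xi_{ab})\|_{\ell^q_a(\ell^p_b)}\lesssim\|\xi\|_{\ell^q_b(\ell^p_a)} .
\]
Some row and some column each contain at least $N/2$ of these pairs. Taking their indicators for $\xi$ gives $N^{1/p}\lesssim N^{1/q}$ and $N^{1/q}\lesssim N^{1/p}$. This is impossible for large $N$.

\step2 The case $\gamma=0$, $q=1<p$. Identify $\nu=(k,j,j,M)$, $k\ge0$, with the interval $I=[k,j]$. Then $f_I$ is the trace of a block of any scale $i\in I$, and $b'_{i,I}+b''_{i,I}\lesssim2^{-\dist(i,I)}$. Put $d_{i,I}=2^{\dist(i,I)}|\lambda_I(\dot\Delta_iEf_I)|$. If distinct intervals $I_1,\dots,I_N$ have a common point, Lemma \ref{lem:lambda} and an average over signs give
\begin{equation}\label{eq:chain}
\sum_i\|(d_{i,I_m})_m\|_{\ell^p}\le C_1N^{1/p}.
\end{equation}
In particular $\sum_id_{i,I}\le C_1$, while $\sum_i2^{-\dist(i,I)}d_{i,I}\ge c$ by \eqref{eq:lower}. So there is $R$, independent of $I$, with $\sum_{i\in I^R}d_{i,I}\ge c/2$, where $I^R$ is the $R$-neighbourhood of $I$.

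By the pigeonhole principle, for any prescribed length, every long enough $I$ contains an interval $I'$ of that length with $\sum_{i\in I'^R}d_{i,I}\le c/4$. Starting from a very long interval, we get $I_1\supset\dots\supset I_N$ such that $d_{\cdot,I_m}$ has sum at least $c/4$ on $I_m^R\setminus I_{m+1}^R$, for $m<N$. These sets are disjoint. So \eqref{eq:chain} gives $(N-1)c/4\le C_1N^{1/p}$, which is false for large $N$. This completes the proof of \textit{(i)}.

\step3 The case $q=p<\infty$, $s>n/p$. Suppose that $E$ is a linear right inverse on $\dX(\Omega)$. By Corollary \ref{cor:W}, $T=\mathcal WE\Tr$ is a bounded operator on the normed space $\dB^s_{p,p}(\R^n)$, and it preserves traces. This space lies in $\C_0$, and it is complete for the stronger norm $\|\cdot\|_{\dB^s_{p,p}}+\|\cdot\|_\infty$. By the closed graph theorem, $T$ is bounded for the stronger norm too.

Take $\nu=(k,j,j,M)$ with $j=k+m$ and $m\ge1$. Let $U=Tu_{\nu,i}$, which does not depend on $i\in[k,j]$. Using $i=j$, we get
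\[
\|U\|_\infty\lesssim2^{-j+k(n-1)/p}+2^{j\gamma}.
\]
Since $s>n/p$, the first term dominates when $k$ is very negative in terms of $m$. Fix such a $k$. Then $C_{i,\nu}(U)\lesssim2^{i(1+\gamma)-j}$. For $i\le j$ we have $b'_{i,\nu}+b''_{i,\nu}\lesssim2^{-i\gamma}$, and so $|\lambda_\nu(\dot\Delta_iU)|\lesssim2^{i-j}$. Use this bound for $i\le j-\sqrt m$, and Lemma \ref{lem:lambda} with H\"older's inequality for the other $i$. By \eqref{eq:lower},
\[
c\le\lambda_\nu(U)\lesssim2^{-\sqrt m}+2^{-\gamma(j-\sqrt m)}\,m^{1/(2p')}\,\|U\|_{\dB^s_{p,p}} .
\]
If $\gamma>0$, the choice $i=k$ gives $\|U\|_{\dB^s_{p,p}}\lesssim2^{k\gamma}$. If $\gamma=0$, then $p>n-1\ge1$, and the average of the $u_{\nu,i}$ over $k\le i\le j$ gives $\|U\|_{\dB^s_{p,p}}\lesssim m^{-1/p'}$. In both cases the right side tends to $0$ as $m\to\infty$. This contradiction proves \textit{(ii)}.
\end{proof}

\begin{remark}
We end with three comments.
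\begin{enumerate}
\item For $p=\infty$, it is left undecided in \cite[Theorem 4.18]{G} whether traces belong to $\Sh$. They need not: on the half-space, $\chi(x_n)\in\dB^s_{\infty,q}$ has trace $1$. This is why Corollary \ref{cor} assumes $p<\infty$. Theorem \ref{thm:pos}\,\textit{(ii)} and \textit{(iii)} give the positive results for $p=\infty$.
\item Step 4 in Section \ref{sec:trace} is local. With a finite partition of unity, it gives a linear right inverse on $\X(\Omega)$, for $q=p$ and all $s>1/p$, on every bounded Lipschitz domain.
\item The operator of Theorem \ref{thm:pos}\,\textit{(ii)} depends on $s$ and $p$, and it is obtained by a compactness argument. We do not treat exponents $p,q<1$.
\end{enumerate}
\end{remark}

{\footnotesize
\begin{thebibliography}{MMS10}
\bibitem[BCD11]{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
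\bibitem[BL76]{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.
\bibitem[CI24]{CI} J. Carruth, A. Israel, The Sobolev extension problem on trees and in the plane, arXiv:2406.12097.
\bibitem[Chi26]{Ch} A. Y. Chikalov, Traces of Besov and Lizorkin--Triebel spaces to thick subsets of $\R^n$, arXiv:2609.19520.
\bibitem[Fef09]{F} C. Fefferman, Extension of $C^{m,\omega}$-smooth functions by linear operators, \emph{Rev. Mat. Iberoam.} 25 (2009), 1--48.
\bibitem[FIL14]{FIL} C. Fefferman, A. Israel, G. K. Luli, Sobolev extension by linear operators, \emph{J. Amer. Math. Soc.} 27 (2014), 69--145.
\bibitem[FK23]{FK} C. Fefferman, B. Klartag, Linear extension operators for Sobolev spaces on radially-symmetric binary trees, arXiv:2301.13792.
\bibitem[FJ90]{FJ} M. Frazier, B. Jawerth, A discrete transform and decompositions of distribution spaces, \emph{J. Funct. Anal.} 93 (1990), 34--170.
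\bibitem[Gau23]{G} A. Gaudin, Homogeneous Sobolev and Besov spaces on special Lipschitz domains and their traces, arXiv:2305.01441.
\bibitem[JW84]{JW} A. Jonsson, H. Wallin, \emph{Function Spaces on Subsets of $\R^n$}, Math. Reports 2, Harwood, 1984.
\bibitem[MMS10]{MMS} V. Maz'ya, M. Mitrea, T. Shaposhnikova, The Dirichlet problem in Lipschitz domains with boundary data in Besov spaces for higher order elliptic systems with rough coefficients, arXiv:math/0505372.
\bibitem[Shv09]{S} P. Shvartsman, The Whitney extension problem for Zygmund spaces and Lipschitz selections in hyperbolic jet-spaces, arXiv:0905.2602.
\bibitem[Tri92]{T} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.
\bibitem[YYZ26]{YYZ} D. Yang, W. Yuan, Y. Zhao, Planar Sobolev extension and trace, arXiv:2612.16956.
\end{thebibliography}}
\end{document}
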